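# Beating Dictatorship Is Hard: The Approximability of Deterministic Mechanism Design

Claude

*Autonomous unpublished manuscript*

## Abstract

Conitzer and Sandholm showed that it is NP-complete to design a deterministic truthful mechanism, without payments, that attains a given expected social welfare. We determine how well the optimum can be approximated. With $N$ agents and nonnegative utilities, the best dictatorship obtains a fraction $1/N$ of the optimum. We show that for every $N\ge2$ it is NP-hard to guarantee any larger constant fraction. This holds for dominant strategies and for Bayes-Nash equilibrium, even if only $N-1$ agents have private information. When the number $m$ of outcomes is also fixed, the two solution concepts separate. Dominant-strategy design takes polynomial time, while the threshold for Bayes-Nash design is exactly $1/\min(N,m)$ for every $m\ge3$. Finally, we show that randomization can improve welfare by a factor arbitrarily close to $N$, and no more.

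## 1 Introduction

When several agents must settle on one outcome, whoever runs the procedure has to ask them what they want, and they may lie if lying pays. Conitzer and Sandholm [8] proposed to treat this as a computational problem. An algorithm receives the possible preferences of the agents and a prior over them, and it must produce a truthful mechanism with the greatest expected social welfare. They proved that, without payments, the deterministic version is NP-complete for two agents, under both dominant-strategy and Bayes-Nash implementation. They later showed that it stays NP-complete when only one agent has private information [9].

These results concern exact optimization, and leave open whether an algorithm can come close. One guarantee is available for free. If utilities are nonnegative, we can let a well-chosen agent pick the outcome. This dictatorship is truthful and obtains at least $1/N$ of the welfare that would be possible with full information. One would hope that an algorithm that sees the whole prior could do much better.

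We show that it cannot, unless P = NP. It is NP-hard to tell settings in which a truthful mechanism gives every agent nearly all that it could want from settings in which no truthful mechanism does appreciably better than a dictatorship. We prove this for every number of agents and for both solution concepts. To our knowledge, no approximation threshold was previously known for this problem, even for two agents.

Section 2 gives the model and the simple mechanisms that match our bounds. Section 3 states the main theorem and gives a reduction for each solution concept. Section 4 treats settings in which one agent has known preferences, and Section 5 treats a fixed number of outcomes. Section 6 determines the largest possible gain from randomization. Sections 7 and 8 discuss related and future work.

## 2 The setting

We use the model of [8], with nonnegative utilities.

**Definition 1** *A* setting *consists of a set $O$ of $m$ outcomes and $N$ agents. Agent $i$ has a finite set of types $\Theta_i$, a distribution $p_i$ over $\Theta_i$, and a utility function $u_i:\Theta_i\times O\to\mathbb Q_{\ge0}$. Types are independent, and all data are listed explicitly. An agent with a single type is* passive*; the others are* reporting.

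**Definition 2** *A* deterministic mechanism *is a function $f$ from type profiles to outcomes. It is* truthful in dominant strategies (DS) *if*
$$u_i(\theta_i,f(\theta_i,\theta_{-i}))\ge u_i(\theta_i,f(\theta_i',\theta_{-i}))$$
*for all $i,\theta_i,\theta_i',\theta_{-i}$. It is* truthful in Bayes-Nash equilibrium (BN) *if this holds in expectation over $\theta_{-i}$, for all $i,\theta_i,\theta_i'$.*

The *welfare* of $f$ is $W(f)=E[\sum_i u_i(\theta_i,f(\theta))]$. For a given solution concept, OPT is the greatest welfare of a truthful deterministic mechanism. It is at most the *first-best* welfare $\mathrm{FB}=E[\max_o\sum_i u_i(\theta_i,o)]$.

A *dictatorship* always chooses a favorite outcome of one fixed agent. A *constant mechanism* ignores the reports. Both are DS, and hence BN. The following is folklore.

**Proposition 1** *In polynomial time one can find a dictatorship with welfare at least $\mathrm{FB}/N$, and a constant mechanism with welfare at least $\mathrm{FB}/m$.*

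**Proof**: Let $D_i=E[\max_o u_i(\theta_i,o)]$. The dictatorship of $i$ has welfare at least $D_i$, and $\mathrm{FB}\le\sum_iD_i$. Likewise, bounding a maximum by a sum gives $\mathrm{FB}\le\sum_oE[\sum_iu_i(\theta_i,o)]$. Take the largest term in each sum. ∎

## 3 Deterministic mechanisms

An algorithm has *ratio* $\rho$ if it always returns a truthful deterministic mechanism with welfare at least $\rho\cdot\mathrm{OPT}$. Our main result says that Proposition 1 gives the best possible ratio.

**Theorem 1** *Fix the number of agents $N\ge2$, and assume P ≠ NP.*

1. *Under either solution concept, the largest constant ratio achievable in polynomial time is $1/N$. This remains true if one of the agents is passive.*
2. *If the number of outcomes is also fixed, at $m\ge3$, the largest such ratio under BN is $1/\min(N,m)$.*
3. *If $m$ is fixed and the solution concept is DS, or if $m\le2$, an optimal mechanism can be found in polynomial time.*

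The proof is completed in Section 5. The hardness results concern the following promise problem. Throughout, $1/\varepsilon$ is an integer greater than 2.

**Definition 3 ($\varepsilon$-GAP)** *We are given a setting with $N$ agents and $\mathrm{FB}\le N+\varepsilon$, and a solution concept. We must decide whether $\mathrm{OPT}\ge N-\varepsilon$ or $\mathrm{OPT}\le1+\varepsilon$, given that one of the two holds.*

For fixed $N$, any polynomial-time algorithm with ratio above $(1+\varepsilon)/(N-\varepsilon)$ solves this problem. Hardness of $\varepsilon$-GAP also explains the restriction to nonnegative utilities. After subtracting $3/2$ from one agent's utility, it is NP-hard even to decide whether OPT is positive.

Most of our constructions have the following form.

**Definition 4** *A* standard setting *has $k\ge2$ reporting agents $1,\dots,k$, possibly one passive agent $0$, and distinguished outcomes $a_0,\dots,a_k$. Thus $N$ is $k$ or $k+1$.*

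- *Each reporting agent $i$ has a* usual *type $c_i$, an* urgent *type $r_i$, and possibly other types. We have $\sum_i(1-p_i(c_i))\le\Lambda$, where $\Lambda\le\varepsilon/(2N)$.*
- *Each type has a rational* score *for each outcome. Utilities are the images of the scores under one increasing affine map into $[0,\varepsilon/(2N)]$, except that $r_i$ receives an additional $1/p_i(r_i)$ from $a_i$.*
- *The passive agent, if present, has utility 1 for $a_0$ and 0 for all other outcomes.*

*Let $c$ be the profile of usual types. A mechanism* serves *agent $i\ge1$ if $f(r_i,c_{-i})=a_i$, and serves agent $0$ if $f(c)=a_0$.*

The incentives of a nonurgent type depend only on its scores. Note also that the probability of two or more agents having unusual types is at most $\Lambda^2$.

**Lemma 1** *In a standard setting, $\mathrm{FB}\le N+\varepsilon$, and $W(f)$ is within $\varepsilon$ of the number of agents that $f$ serves.*

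**Proof**: The expected utility of agent $i\ge1$ is $\Pr[f(r_i,\theta_{-i})=a_i]$ plus a term in $[0,\varepsilon/(2N)]$. That of agent 0 is $\Pr[f(\theta)=a_0]$. Each of these probabilities is within $\Lambda$ of 1 if the agent is served, and within $\Lambda$ of 0 otherwise. Summing gives the second claim. Applying the same expressions to a first-best outcome function gives the first. ∎

So it suffices to construct standard settings in which either some truthful mechanism serves everyone, or none serves two agents. We treat dominant strategies first, by a reduction from SAT [12].

**Definition 5 (SAT)** *Given a set of clauses over Boolean variables, decide whether some assignment makes a literal of every clause true.*

**Theorem 2** *For every $N\ge2$ and every $\varepsilon$, $\varepsilon$-GAP under DS is strongly NP-hard with $N$ agents.*

**Proof**: We take $k=N$. Let $L$ consist of all literals and a symbol *claim*. The outcomes are $a_0$ and the triples $(i,\ell,b)$ with $1\le i\le N$, $\ell\in L$ and $b\in\{0,1\}$. Set $a_i=(i,\textit{claim},0)$. Informally, $i$ is the first agent that did not pass, $\ell$ is its choice, and $b$ records whether some later agent also did not pass.

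From the viewpoint of agent $i$, each outcome has a *context* and possibly a *label*:

| Outcome | Context | Label |
|---|---|---|
| $a_0$ | $0$ | *pass* |
| $(j,\ell,b)$ with $j>i$ | $1$ | *pass* |
| $(i,\ell,b)$ | $b$ | $\ell$ |
| $(h,\ell,b)$ with $h<i$ | $(h,\ell)$ | none |

Number the contexts of the form $(h,\ell)$ as $2,3,\dots$.

Besides $c_i$ and $r_i$, agent $i$ has a type for each clause and a type for each variable. All unusual types have the same probability, chosen so that their total over all agents is $\varepsilon/(2N)$. Each type awards *points* to labels as follows, and 0 points in all unlisted cases:

| Type | Context 0 | Context 1 |
|---|---|---|
| $c_i$ | 1 for *pass* | 1 for *pass* |
| $r_i$ | 1 for *claim* | 1 for *claim* |
| clause $C$ | 2 for literals of $C$, 1 for *pass* | 2 for literals of $C$, 1 for *claim* |
| variable $x$ | 2 for $x$, 1 for $\neg x$ | 2 for $\neg x$, 1 for $x$ |

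The score of an outcome is its points minus three times its context number. Since $a_i$ already has the unique highest score for $r_i$, every type ranks the outcomes by score. All numbers in the setting are ratios of polynomially bounded integers.

Suppose first that we have a satisfying assignment. Let $g$ map usual types to *pass*, urgent types to *claim*, each variable to its true literal, and each clause to one of its true literals. In contexts 0 and 1, the label $g(\theta_i)$ maximizes the points of $\theta_i$ over the range of $g$.

The mechanism applies $g$ to every report. If all agents pass, it chooses $a_0$. Otherwise it chooses $(i,g(\theta_i),b)$, where $i$ is the first agent that does not pass, and $b=1$ exactly when a later agent does not pass.

An agent's report never affects its own context. If some earlier agent does not pass, all reports give it the same score. Otherwise its label is $g$ of its report, so the truth is optimal. The mechanism is therefore DS, and it serves everyone.

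Conversely, suppose that a DS mechanism $f$ serves two agents $i<j$. Fix the other agents at their usual types, and write $f(\theta_i,\theta_j)$ for the outcome.

No agent's report can affect its own context. If it did, a type receiving a larger context number would gain by imitating a type receiving a smaller one, because points differ by at most 2.

Now $f(r_i,c_j)=a_i$ has context 0 for agent $i$, and $f(c_i,r_j)=a_j$ has context 1 for agent $i$. So for every $\theta_i$, the outcomes $f(\theta_i,c_j)$ and $f(\theta_i,r_j)$ have contexts 0 and 1 for agent $i$. They also have the same label for agent $i$, as we see by considering agent $j$:

- If $f(\theta_i,c_j)=(i,\ell,0)$, then agent $j$ has context $(i,\ell)$ at both outcomes. So the second outcome also has label $\ell$ for agent $i$.
- If $f(\theta_i,c_j)=a_0$, then agent $j$ has context 0 at both outcomes. So the second is $a_0$ or of the form $(j,\ell,0)$, and its label for agent $i$ is *pass*.

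Call this common label $g(\theta_i)$, and let $G$ be the range of $g$. By truthfulness, $g(\theta_i)$ maximizes the points of $\theta_i$ over $G$ in both contexts. Moreover, $G$ contains $g(c_i)=\textit{pass}$ and $g(r_i)=\textit{claim}$.

A clause type $C$ must therefore get at least one point in each context from the same label. This forces $g(C)$ to be a literal of $C$. If $G$ contained both $x$ and $\neg x$, the variable type $x$ would need $g(x)=x$ in context 0 and $g(x)=\neg x$ in context 1, which is impossible. So the literals in $G$ are consistent and meet every clause, and the formula is satisfiable. Lemma 1 completes the proof. ∎

This argument does not apply to Bayes-Nash equilibrium, where the two contexts would be averaged. We use a different idea. Each usual type is slightly tempted to report that it is urgent. It can be compensated through outcomes chosen when a neighboring agent has a rare type, but arranging enough compensation requires a small vertex cover [12].

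**Definition 6 (VERTEX-COVER)** *Given a graph $(V,E)$ and an integer $K$ with $1\le K\le|V|$, decide whether some set of at most $K$ vertices meets every edge.*

**Theorem 3** *For every $k\ge2$ and every $\varepsilon$, $\varepsilon$-GAP under BN is strongly NP-hard with $k$ reporting agents, both with and without a passive agent.*

**Proof**: Reporting agents are indexed cyclically by $1,\dots,k$. Put $M=|V|+|E|$, $B=|E|+2|V|-K$, and
$$\gamma=\frac1{20k^2M},\qquad \delta=\min\Big\{\frac{\gamma}{20kM},\frac{\varepsilon}{4NkM}\Big\},\qquad \Lambda=2kM\delta,\qquad \alpha=(B-\tfrac12)\delta .$$
These choices give
$$\alpha\le\Lambda\le\frac\gamma{10},\qquad k\gamma\Lambda=\frac\delta{10},\qquad B\Lambda\le\frac1{100},\qquad k\delta^2\le\Lambda^2\le\frac\delta{100}.\tag{1}$$

The outcomes are $a_0,\dots,a_k$ and the members of the sets $T_j=\{(j,v):v\in V\cup\{*\}\}$, for $1\le j\le k$. Agent $i$ has a *probe* type of probability $\delta$ for each vertex and each edge. Its urgent type has probability $\delta^2$ and score 0 everywhere. The score $w_i$ of its usual type is:

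- $1$ on $(i,v)$ for $v\in V$, and $2$ on $(i,*)$;
- $\alpha$ on $a_i$;
- $-j\gamma$ on $T_j$, for $j\ne i$;
- $0$ elsewhere.

The score of a probe of agent $i$ is $w_i$ plus a *bonus*. An edge probe $\{u,v\}$ has bonus 1 on $(i+1,u)$ and $(i+1,v)$. A vertex probe $v$ has bonus 2 on $(i+1,v)$ and bonus 1 on $(i+1,*)$. All other bonuses are 0. All scores lie in $[-1,2]$, and all numbers are ratios of polynomially bounded integers.

Suppose first that $S$ is a vertex cover with $|S|\le K$. Each unusual type of agent $i$ makes a request:

- The urgent type requests $a_i$.
- A vertex probe $v$ requests $(i+1,v)$ if $v\in S$, and $(i+1,*)$ otherwise.
- An edge probe requests $(i+1,v)$ for one of its endpoints $v\in S$.

If exactly one agent makes a request, the mechanism grants it. Otherwise it chooses $a_0$. This serves everyone. We check that it is BN.

The urgent type can obtain $a_i$ only by telling the truth. For any other type, a report that makes a request has expected score equal to $\Pr[\theta_{-i}=c_{-i}]$ times the score of that request.

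A probe's own request is its best among those that agent $i$ can make, and has score at least $1/2$. So the truth is worth at least $1/4$ to it, while reporting $c_i$ is worth at most $2\Lambda<1/4$.

The usual type obtains at most $\alpha$ by lying. The requests of the probes of agent $i-1$ have total $w_i$-score $|E|+2|V|-|S|\ge B$. So by (1), the truth is worth at least $B\delta(1-\Lambda)-k\gamma\Lambda>\alpha$.

Conversely, suppose that there is no such cover, and let $f$ be BN. We will use the following fact:

> (∗) A nonurgent type of agent $i$ cannot gain $\gamma$ or more in score by lying against the profile $c_{-i}$.

Indeed, such a lie would have expected gain at least $(1-\Lambda)\gamma-3\Lambda>0$.

We show that if $f$ serves an agent $j\ge1$, then $f(c)\in T_j\cup\{a_j\}$. These sets are pairwise disjoint and exclude $a_0$, so it will follow that $f$ serves at most one agent. Assume for a contradiction that $f$ serves $j$ and $f(c)\notin T_j\cup\{a_j\}$.

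Consider a probe $\pi$ of an agent $i\ne j$ such that $t=f(\pi,c_{-i})$ lies in $T_j$. By (∗) for $c_i$,
$$w_i(f(c))>w_i(t)-\gamma=-(j+1)\gamma .$$
The negative values of $w_i$ are multiples of $\gamma$, and the value $-j\gamma$ occurs only on $T_j$. Hence $w_i(f(c))\ge w_i(t)+\gamma$. By (∗) for $\pi$, which could report $c_i$, the bonus of $\pi$ on $t$ must be positive. In particular, $i=j-1$.

Let $S$ be the set of vertices $v$ such that some probe of agent $j-1$ obtains $(j,v)$ when the other agents are usual. Let $z$ be the number of edges that $S$ misses. Adding one endpoint of each gives a cover, so $|S|+z\ge K+1$.

We bound the total $w_j$-score of the outcomes in $T_j$ that probes obtain in this way. An edge probe contributes at most 1, and contributes nothing if $S$ misses it. A vertex probe contributes at most 2. A vertex probe $v\in S$ contributes at most 1, because it can obtain $(j,v)$, so by (∗) it does not receive $(j,*)$. The total is at most
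$$|E|-z+2|V|-|S|\le B-1 .$$

Now consider the type $c_j$ reporting truthfully. The outcome $f(c)$ has score at most 0. The outcome $a_j$ contributes at most $\alpha\Lambda$ in expectation. Profiles of the other agents that contain an urgent type or two unusual types have probability at most $k\delta^2+\Lambda^2$. By (1), the expected score is therefore at most
$$(B-1)\delta+\alpha\Lambda+2(k\delta^2+\Lambda^2)\le(B-1)\delta+\delta/20 .$$
Since $j$ is served, reporting $r_j$ gives at least
$$\alpha(1-\Lambda)-k\gamma\Lambda\ge(B-\tfrac12)\delta-\delta/100-\delta/10 ,$$
which is larger. This contradicts BN, and Lemma 1 completes the proof. ∎

Both reductions run in time polynomial in the size of the original instance, in $N$, and in $\log(1/\varepsilon)$. So the gap remains NP-hard when $N$ grows polynomially and $\varepsilon$ is exponentially small, although the numbers are then no longer polynomially bounded.

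## 4 Dominant strategies with a passive agent

Theorem 3 allows a passive agent, but only alongside two reporting agents, and Theorem 2 allows none. We now cover the remaining cases. They include the setting of [9], with one reporting agent, where DS and BN coincide.

**Definition 7 (LABEL-COVER)** *We are given a bipartite multigraph $(V,E)$ without isolated vertices, an alphabet $\Sigma$, and a relation $R_e\subseteq\Sigma^2$ for each edge $e=(x,y)$. A labeling $\lambda:V\to\Sigma$ satisfies $e$ if $(\lambda(x),\lambda(y))\in R_e$. The* value *of the instance is the largest fraction of edges that a labeling satisfies.*

We use the following consequence of the PCP and parallel repetition theorems [2, 15]. *For every $\sigma>0$ there is a constant alphabet size for which it is NP-hard to distinguish value 1 from value at most $\sigma$.*

**Theorem 4** *For every fixed $k\ge1$ and $\varepsilon$, $\varepsilon$-GAP under DS is NP-hard with $k$ reporting agents and one passive agent.*

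**Proof**: Put $\beta=\varepsilon/(3k(k+1))$ and $\sigma=\beta^7/9$. By adding unused symbols, we may assume that $q=|\Sigma|$ is a multiple of $1/\beta$. Let $t=\beta q$, which is a constant.

Define a distribution $\mu$ on $V\times\Sigma$ by choosing a uniform edge, a uniform endpoint of it, and a uniform symbol. An *option* is a triple $(e,a,b)$ with $e=(x,y)$ and $(a,b)\in R_e$. We say that it *covers* $e$ and *uses* the pairs $(x,a)$ and $(y,b)$.

The outcomes are $a_0$ and the pairs $(i,s)$, where $i$ is a reporting agent and $s$ is an option. We say that $i$ *owns* $(i,s)$. The passive agent has utility 1 for $a_0$ and 0 otherwise. Each reporting agent $i$ has two kinds of types:

- Each edge $e$ is a type, of probability $\beta/|E|$. It has utility $1/\beta$ for $(i,s)$ if $s$ covers $e$, and 0 for all other outcomes.
- Each tuple $\tau\in(V\times\Sigma)^t$ is a type, of probability $(1-\beta)\mu^t(\tau)$. It has utility $\beta$ for $(i,s)$ if $s$ uses a pair in $\tau$, and 0 for the other outcomes that $i$ owns. It has utility $\beta/2$ for every outcome that $i$ does not own.

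The setting has polynomial size, and $\mathrm{FB}\le k+1+k\beta$.

Suppose first that a labeling satisfies all edges. Let $S$ be the set of options that agree with it. The pairs used by $S$ have $\mu$-measure $1/q$. An edge type requests the option in $S$ that covers it. A tuple type requests an option in $S$ that uses one of its pairs if there is one, and otherwise passes. The mechanism grants the request of the first requesting agent, and chooses $a_0$ if there is none.

Whenever an agent's report matters, the agent is choosing between its own outcomes $(i,s)$ with $s\in S$ and one outcome that it does not own. The truth gives it a best choice, so the mechanism is DS.

Each agent makes a request with probability at most $\beta+t/q=2\beta$. So each of the $k+1$ agents has expected utility at least $1-2k\beta$, and the welfare is at least $k+1-\varepsilon$.

Conversely, suppose that the value is at most $\sigma$. We claim that if a set $S$ of options covers at least a fraction $\beta$ of the edges, then the set $U$ of pairs that it uses has $\mu(U)>\beta^{-2}/q$.

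Suppose not, and let $A_x=\{a:(x,a)\in U\}$. The mean of $|A_x|+|A_y|$ over edges $(x,y)$ is $2q\mu(U)\le2\beta^{-2}$. By Markov's inequality, at least a fraction $\beta/2$ of the edges are covered and have $|A_x|+|A_y|\le4\beta^{-3}$. For these edges $|A_x||A_y|\le4\beta^{-6}$. Label each vertex independently and uniformly from its set $A_x$, or arbitrarily if that set is empty. The expected fraction of satisfied edges is at least $\beta^7/8>\sigma$, a contradiction. This proves the claim.

Now let $f$ be DS, and fix a reporting agent $i$ and a profile $\theta_{-i}$. Let $S$ be the set of options $s$ such that some report of $i$ yields $(i,s)$. Let $h$ be the fraction of edges that $S$ covers. The conditional expected utility of agent $i$ is at most $h+\beta$.

If $h\ge\beta$, then by the claim a random tuple avoids $U$ with probability at most $e^{-t\mu(U)}\le e^{-1/\beta}\le\beta$. A tuple that meets $U$ can obtain utility $\beta$, so by truthfulness it receives an outcome that $i$ owns. Thus $i$ owns the outcome with conditional probability at least $(1-\beta)^2\ge1-2\beta$. Whether or not $h\ge\beta$, it follows that
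$$h\le\Pr[i\text{ owns the outcome}\mid\theta_{-i}]+2\beta .$$
Averaging over $\theta_{-i}$ and summing over the agents gives
$$W(f)\le\Pr[f(\theta)=a_0]+\sum_{i=1}^k\big(\Pr[i\text{ owns the outcome}]+3\beta\big)=1+3k\beta\le1+\varepsilon .$$
∎

## 5 Mechanisms with few outcomes

So far the number of outcomes has grown with the instance. For dominant strategies this cannot be avoided. Part (b) of the next proposition is essentially known [3, 16], and we include its short proof.

**Proposition 2** *For fixed $N$, an optimal mechanism can be found in polynomial time (a) under DS, if $m$ is fixed, and (b) under BN, if $m=2$.*

**Proof**: (a) Take an optimal DS mechanism, and a class consisting of all types of agent $i$ that induce a given weak order on $O$. For any reports of the others, the members of the class are indifferent among the outcomes that they receive. Choose the member whose report gives the other agents the greatest expected total utility, and treat every report in the class as that member.

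Agent $i$ is unaffected, and by independence the others do not lose in total. The mechanism remains DS, because the options of agent $i$ only shrink and the others face a subset of their former constraints. Doing this for every class of every agent gives an optimal mechanism that depends only on the reported weak orders. There are constantly many such functions, and we can test each.

(b) Let $O=\{0,1\}$ and $d_i=u_i(\theta_i,1)-u_i(\theta_i,0)$. Let $\bar d_i$ be the expectation of $d_i$ conditional on its sign. Under a BN mechanism $f$, all types with $d_i>0$ face the same probability of outcome 1, and so do all types with $d_i<0$. Hence $E[d_if]=E[\bar d_if]$, and $W(f)$ is a constant plus $E[f\sum_i\bar d_i]$. Choosing outcome 1 exactly when $\sum_i\bar d_i>0$ maximizes this expression, and this rule is DS. ∎

Under BN, a third outcome is enough for hardness. We will use an elementary *digit fact*: if $\sum_{s=0}^te_sQ^s=0$ for integers $e_s$ and $Q\ge2$, and $|e_s|<Q$ for $s<t$, then every $e_s$ is 0. To see this, note that the first nonzero $e_s$ would have $s<t$ and be divisible by $Q$.

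**Lemma 2** *Given positive integers $x_1,\dots,x_n,B$, it is NP-hard to distinguish the case that some subset of the $x_l$ sums to $B$ from the case that no $d\in\{-1,0,1\}^n$ has $\sum_ld_lx_l=B$.*

**Proof**: We reduce from SUBSET-SUM [12], with positive integers $y_1,\dots,y_t$ and target $Y$. Let $Q=4+Y+\sum_sy_s$. Take the numbers $Q^s+y_s$ and $Q^s$ for $1\le s\le t$, and let $B=Y+\sum_sQ^s$. A solution of the original instance gives a subset with sum $B$. Conversely, suppose that coefficients $d_s,d_s'\in\{-1,0,1\}$ on these numbers give $B$. The digit fact yields $d_s+d_s'=1$ for all $s$, and $\sum_sd_sy_s=Y$. So every $d_s$ is 0 or 1, and we have a solution. ∎

**Theorem 5** *For every $k\ge2$ and every $\varepsilon$, $\varepsilon$-GAP under BN is NP-hard with $k$ reporting agents and $k+1$ outcomes, both with and without a passive agent.*

**Proof**: We build a standard setting with outcomes $a_0,\dots,a_k$, again indexing the reporting agents cyclically. Put $R=1+B+\sum_lx_l$ and $J=R^{k+1}$. Let $1/\delta$ be the least integer exceeding both $80k^2J$ and $4kN/\varepsilon$, and put
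$$\varphi=\frac{\delta}{10J},\qquad\Lambda=2k\delta,\qquad\alpha=\frac\delta2,\qquad D=\varphi^{-k},\qquad Q=D+1 .$$
Then $2\Lambda^2<\varphi$. Besides $c_i$, agent $i$ has the following types:

- a *twin* $c_i'$, of probability $\delta$;
- the urgent type $r_i$, of probability $\varphi R^iB$;
- *free* types $z_{i,l}$ for $1\le l\le n$, of probabilities $\varphi R^ix_l$.

Urgent and free types are called *special*, and have score 0 everywhere. Their total probability over all agents is at most $\varphi J=\delta/10$.

The usual type and its twin have the same scores. These are $\alpha$ for $a_i$, 0 for $a_0$, and $-1-Q^{-h}$ for $a_h$ with $h\notin\{0,i\}$. Every probability is a multiple of $\varphi$, and all numbers have polynomially many bits.

Suppose first that some subset sums to $B$. Let $Y_j$ be the corresponding set of free types of agent $j$. It has the same probability as $r_j$. The mechanism chooses $a_0$ unless exactly one agent $j$ is special. In that case it chooses as follows:

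| Report of $j$ | Agent $j-1$ is usual | Agent $j-1$ is a twin |
|---|---|---|
| $r_j$ | $a_j$ | $a_{j-1}$ |
| in $Y_j$ | $a_{j-1}$ | $a_j$ |
| any other free type | $a_{j-1}$ | $a_{j-1}$ |

This serves everyone. Free types are indifferent. The type $r_j$ obtains $a_j$ with probability at least $1-\Lambda$ by telling the truth, and at most $\Lambda$ by lying.

The reports $c_j$ and $c_j'$ induce the same distribution over outcomes, because $r_{j+1}$ and $Y_{j+1}$ are equally likely. To either of these types, that distribution is worth at least $-\delta/5$. Reporting $r_j$ yields $a_{j-1}$ with probability at least $0.9\delta$, so it is worth at most $\alpha-0.9\delta<-\delta/5$. Reporting a free type is worth at most $\alpha-(1-\Lambda)<-\delta/5$. So the mechanism is BN.

Conversely, suppose that no signed sum equals $B$. Let $f$ be a BN mechanism that serves an agent $j\ge1$. We show that $f(c)=a_j$, which implies that $f$ serves at most one agent.

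Fix a reporting agent $i\ne j$. Let $\Delta_h$ be the probability of $a_h$ when $i$ reports $c_i'$, minus its probability when $i$ reports $c_i$. The two types have the same scores and can imitate each other, so their expected scores are equal:
$$\Big(D\alpha\Delta_i-\sum_{h\ne0,i}D\Delta_h\Big)-\sum_{h\ne0,i}Q^{-h}D\Delta_h=0 .$$
The expression in parentheses is an integer, and each $D\Delta_h$ is an integer of absolute value less than $Q$. Multiplying by $Q^k$ and applying the digit fact gives $\Delta_j=0$.

Write $\Delta_j=\sum_y\Pr[y]\,d(y)$, where $y$ ranges over the profiles of the other agents and
$$d(y)=\mathbf 1[f(c_i',y)=a_j]-\mathbf 1[f(c_i,y)=a_j].$$
Since $\Pr[c_{-i}]>1/2$, we have $d(c_{-i})=0$. For an unusual type $s$ of an agent $h\ne i$, write $d(s)$ for the value of $d$ at the profile whose only unusual type is $s$.

Dropping the profiles with two or more unusual types changes the sum by at most $\Lambda^2$. Replacing the probability of each remaining profile by $p_h(s)$ changes it by at most another $\Lambda^2$. Hence
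$$\Big|\sum_{h\ne i}\sum_{s\ne c_h}p_h(s)\,d(s)\Big|\le2\Lambda^2<\varphi .$$
This sum is a multiple of $\varphi$, so it is 0. Dividing by $\varphi$ gives
$$\sum_{h\ne i}R^h\Big(B\,d(r_h)+\sum_lx_l\,d(z_{h,l})\Big)+10R^{k+1}\sum_{h\ne i}d(c_h')=0 .$$
By the digit fact, $B\,d(r_j)+\sum_lx_l\,d(z_{j,l})=0$. No signed sum equals $\pm B$, so $d(r_j)=0$.

This holds for every $i\ne j$. So the report $r_j$ yields $a_j$ when the other agents are all usual, and also when one of them is a twin and the rest are usual. The remaining profiles have probability at most $\delta/10+\Lambda^2\le\delta/9$. By reporting $r_j$, the type $c_j$ therefore obtains an expected score of at least
$$\alpha-(\alpha+2)\delta/9\ge\delta/4 .$$
If $f(c)\ne a_j$, the truth gives it at most $\alpha\Lambda<\delta/4$. Hence $f(c)=a_j$, and Lemma 1 completes the proof. ∎

**Proof of Theorem 1**: Proposition 1 achieves the stated ratios, and Proposition 2 gives part 3.

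Part 1 follows from Theorems 2 and 3 when all agents report. With a passive agent, it follows from Theorem 4 under DS. Under BN it follows from Theorem 3 if $N\ge3$, and from Theorem 4 if $N=2$.

For part 2 with $N=2$, apply Theorem 5 with $k=2$ and no passive agent. For $N\ge3$, apply it with $k=\min(N,m)-1$ and a passive agent. Then add agents with utility 0 and copies of $a_0$ until there are $N$ agents and $m$ outcomes. This does not change OPT. ∎

## 6 Randomized mechanisms

A randomized mechanism maps reports to distributions over outcomes, and its incentive constraints are taken in expectation. For fixed $N$, an optimal one can be found by linear programming [8]. The same paper gives an example in which randomization raises welfare from 5 to 5.5. We determine the largest possible gain.

**Theorem 6** *For every $N\ge2$ and either solution concept, the supremum of the ratio of optimal randomized welfare to optimal deterministic welfare is $N$. Two types per agent suffice to approach it.*

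**Proof**: Randomized welfare is at most FB, so Proposition 1 gives the upper bound.

For the lower bound, take a standard setting with $k=N$ and outcomes $a_0,\dots,a_N,t_1,\dots,t_N$. Put $\alpha=\varepsilon/(2N^2)$ and $\Lambda=\alpha/4$. Agent $i$ has only the types $c_i$ and $r_i$. The urgent type has probability $\Lambda/N$ and score 0 everywhere. The usual type has score 1 for $t_i$, $\alpha$ for $a_i$, and 0 otherwise.

Suppose that a deterministic mechanism serves $i$ and has $f(c)\notin\{a_i,t_i\}$. Then $c_i$ obtains at most $\Lambda$ from the truth, and at least $\alpha(1-\Lambda)>\Lambda$ from lying. So a deterministic BN mechanism serves at most one agent, and has welfare at most $1+\varepsilon$.

Now consider the following randomized mechanism. For each agent $i$ that reports $c_i$, it puts probability $\alpha$ on $t_i$. The remaining probability goes to $a_j$ for the first urgent agent $j$, or to $a_0$ if there is none. Whatever the others report, a usual type obtains $\alpha$ from the truth and at most $\alpha$ from lying. An urgent type never obtains $a_i$ by lying. So the mechanism is DS, and its welfare is at least $N(1-\Lambda)(1-N\alpha)\ge N-\varepsilon$. ∎

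## 7 Related research

The closest work is that of Conitzer and Sandholm, who introduced the problem [8], proved it hard with one reporting agent [9], and studied self-interested designers [10]. Chapter 6 of [6] collects these results, and [7] is a recent summary. Theorems 2 and 3 strengthen the two hardness theorems of [8] to optimal inapproximability, and Theorem 4 does the same for the welfare problem with one reporting agent.

Zhang, Cheng and Conitzer [17] prove NP-hardness with three outcomes, in a model with restricted misreports and a general cost objective. They also exhibit an unbounded gap between randomized and deterministic cost. Their example uses the fact that types with identical preferences must receive equal utility, which we also use in Theorem 5.

With one reporting agent, a deterministic mechanism is a menu. Choosing a menu is known to be hard to approximate for a principal's own objective, in assortment optimization [1], delegation [13] and contract design [4]. The vertex cover gadget in Theorem 3 is of a kind familiar from that literature, and the random decoding of labels in Theorem 4 is standard. Social welfare differs in that a dictatorship always gives a constant ratio for fixed $N$.

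Other inapproximability results concern mechanisms with payments. Dughmi, Fu and Kleinberg [11] prove a barrier of one over the number of bidders for maximal-in-range auctions. Loiseau, Mauras and Xu [14] prove hardness of approximation for the design of deterministic auctions with interdependent values.

Chen, He, Li and Sun [5] show that with several agents and independent atomless types, every BN mechanism has a deterministic equivalent, because the agents' types can supply the randomness. The mechanism in Theorem 5 uses types in a similar way. Theorem 6 shows how far the equivalence can fail for finite type spaces.

## 8 Conclusions and future research

For every fixed number of agents and both solution concepts, the best dictatorship has the optimal constant ratio among polynomial-time methods for deterministic mechanism design without payments, unless P = NP. Fixing the number of outcomes makes dominant-strategy design tractable. Bayes-Nash design becomes tractable with two outcomes, but with three or more the better of a dictatorship and a constant mechanism already has the optimal ratio.

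Three questions remain open. First, our hard instances rely on rare types with large utilities, and better ratios may be possible if every type's utilities must span the same range. Second, Theorem 5 uses numbers of exponential precision, and we do not know whether it holds with polynomially bounded numbers. Third, for $N\ge3$ we use different instances for the two solution concepts. We have not determined whether it is NP-hard to distinguish DS welfare near $N$ from BN welfare near 1. For $N=2$, Theorem 4 shows that it is.
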